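\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{{\cal A}}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Parton distributions: a proof that three bins of $F_2^p$\\[2mm]
fix $\alpha_s$, the quarks and the gluon}
\end{center}

\begin{abstract}
Global analyses separate $\alpha_s$ from the gluon within a chosen family of
starting distributions. We prove that the separation is unique without any such
family. In fixed-order DGLAP evolution, exact knowledge of $F_2^p$ in three bins
of $x$, each over an arbitrarily short range of $Q^2$, determines $\alpha_s$,
provided that the true gluon does not dominate the quarks as $x\to1$. It also
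determines the gluon and the up-type and down-type quark sums at all $x$ above
the middle bin. Unknown power corrections are allowed. Fits to finitely many
imperfect data converge to the true values as the data improve. The result is a
uniqueness theorem; no new fit is performed.
\end{abstract}

\newpage

The parton distributions and the coupling $\alpha_s$ are extracted from the same
scaling violations, and are therefore correlated. Martin, Roberts and Stirling
\cite{mrs} fitted simple starting forms at next-to-leading order for
$\alpha_s(M_Z^2)=0.113$ and $0.120$, and found that the small $x$ gluon moved by
$10$--$20\%$ between the two fits. Present analyses \cite{msht,nnpdf,ct} work at
NNLO or approximate N$^3$LO and fit the coupling together with the partons. They
give, for example, $\alpha_s(M_Z^2)=0.1194^{+0.0007}_{-0.0014}$ \cite{nnpdf} and
$0.1183^{+0.0023}_{-0.0020}$ \cite{ct}.

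Each of these fits explores a finite-dimensional family of partons. This leaves
open whether some other gluon, with some other coupling, could describe the data
equally well however precise they became. In this Letter we show that it cannot.
The determination that we establish has four properties:
\begin{itemize}
\item[(i)] the starting distributions are not parametrized;
\item[(ii)] $\alpha_s$ is among the unknowns, and the order of perturbation
theory is arbitrary but fixed;
\item[(iii)] only $F_2^p$ is used, and only in three bins of $x$;
\item[(iv)] each bin may contain an unknown higher-twist term.
\end{itemize}
We first compare these points with earlier work.

The existing evidence on (i) and (ii) is numerical. It includes closure tests
with neural networks \cite{nnpdf} and a comparison of 287 alternative
parametrizations \cite{ct}. H\"anninen \cite{han} has recently formulated the
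extraction of unparametrized partons as a mathematical inverse problem. There
$\alpha_s$ is taken as known, and uniqueness is listed as a question still to be
settled. We settle it for partons that obey the evolution equations. For
generalized parton distributions, Freund \cite{freund} proposed that evolution
could make a deconvolution possible, and Ref.~\cite{shadow} shows how weak this
constraint can be in practice.

The closest results to (iii) are the direct inversions, which obtain the gluon
from $F_2$ and its $Q^2$ derivative \cite{bdm,bdh}, and the evolution equations
written for structure functions alone \cite{fp,lappi}. They involve moments or
convolutions of the data, and so require the structure functions at every $x$ up
to $x=1$. No experiment supplies this, and the missing region has to be
modelled. We make no model of it, and find that the partons there are themselves
determined.

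Point (iv) concerns the possibility, noted in Ref.~\cite{mrs}, that higher twist
imitates a change of $\alpha_s$. We shall see that the imitation can never be
exact.

Our improvement is thus in what the data are proved to determine. We analyse no
data, and we do not reduce the errors quoted above.

\medskip
We work in the $\overline{\rm MS}$ scheme with $n_f$ massless flavours,
$3\le n_f\le6$. Let $U$ and $D$ be the sums of $q+\bar q$ over the up-type and
down-type quarks, and let $\bar e^2$ be the mean squared charge. The
electromagnetic structure function involves only
\begin{equation}
f=(T,\Sigma,g),\qquad \Sigma=U+D,\qquad
T=\tfrac49U+\tfrac19D-\bar e^2\Sigma .
\end{equation}
Put $a=\alpha_s/2\pi$ and $\kappa=(33-2n_f)/6$. The coupling and the moments
$f(N)=\int_0^1x^{N-1}f\,dx$ satisfy
\begin{equation}
\frac{da}{d\ln Q^2}=-\kappa a^2B(a),\qquad
\frac{\partial f}{\partial\ln Q^2}=a\sum_{k\ge0}a^k\gamma^{(k)}(N)\,f ,
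\label{dglap}
\end{equation}
and the moments of $F_2^p/x$ are $c\cdot f$, where
\begin{equation}
c(a,N)=(1,\bar e^2,0)+\sum_{k\ge1}a^kc^{(k)}(N).
\end{equation}
The sums are finite, $B$ is a polynomial with $B(0)=1$, and (\ref{dglap}) is
solved exactly. The matrices $\gamma^{(k)}$ are block diagonal, since the
non-singlet $T$ does not mix with $(\Sigma,g)$.

Beyond leading order we use only two structural properties. First,
$\gamma^{(k)}$ is the moment of a splitting matrix
\begin{equation}
P^{(k)}(x)=\frac{A^{(k)}}{(1-x)_+}+C^{(k)}\delta(1-x)+r^{(k)}(x).
\label{split}
\end{equation}
Here $A^{(k)}$ and $C^{(k)}$ are diagonal, each with equal $T$ and $\Sigma$
entries, and $x^{N_0-1}r^{(k)}$ is integrable for some $N_0>1$. Second, the
$c^{(k)}$ are analytic for $\re N\ge N_0$ and grow at most like a power of
$\ln|N|$. Both properties hold for the complete results through three loops
\cite{mvv}. At higher orders they are our hypotheses, and are the expected large
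$x$ structure \cite{kor}. We write $\sum a^kA^{(k)}=\diag(A_q,A_q,A_g)$ and keep
to a range $0\le a\le a_{\max}$ in which $B>0$ and $0<A_q<A_g$.

A {\it bin} is a non-zero finite positive measure $\mu_i$ with compact support
in $0<x<1$. It may be a single point or an interval with flat weight. Its lower
edge is $x_i=e^{-y_i}$, and we take the edges distinct,
$x_1>x_2>\dots>x_m$. The leading-twist prediction for the bin is
\begin{equation}
F_i=\int F_2^p\,d\mu_i=\frac1{2\pi i}\int_{\re N=N_0}W_i(N)\;c\cdot f\;dN,
\qquad W_i(N)=\int x^{1-N}d\mu_i .
\label{bin}
\end{equation}
The full prediction is $F_i+H_i$. The power correction $H_i(Q^2)$ may be any
function that is real analytic above the starting scale $Q_0^2$ and falls like
some power of $Q^2$. This includes all finite sums of terms
$(\ln Q^2)^l/Q^{2k}$ with $k\ge1$.

The starting distributions may be any signed measures on $(0,1]$ with
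$\int x^{N_0-1}|f|\,dx<\infty$, such that $W_i(N)f(N)=O(1/|N|)$ on the contour
in (\ref{bin}). The last condition is automatic for flat bins. For other bins it
holds whenever $x^{N_0}f$ has bounded variation. We call the input {\it quark
dominated} if the support of $\Sigma$ reaches $x=1$ and, on some interval
$x_c<x\le1$,
\begin{equation}
U\ge0,\qquad D\ge0,\qquad |g|\le{\rm const}\times\Sigma .
\label{dom}
\end{equation}
All four parton sets of Ref.~\cite{mrs} have this property.

A {\it model} consists of a value of $\alpha_s(Q_0^2)$, starting distributions
and power corrections. Two models {\it agree} in a bin if their full predictions
coincide at infinitely many points of some compact interval above $Q_0^2$. The
interval may be arbitrarily short and may differ from bin to bin.

\lead{Theorem.} {\it Let two models agree in $m$ bins.
\begin{itemize}
\item[(a)] If $m\ge2$ and the couplings are equal, then $U$, $D$ and $g$
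coincide for all $x>x_{m-1}$ at every scale. The power corrections coincide in
the bins $i<m$.
\item[(b)] If $m\ge3$ and one of the two models is quark dominated, then the
couplings are equal, so that (a) applies. The same is true without quark
dominance if $m\ge4$ and, in one of the models, $T$ does not vanish identically
on $x>x_1$.
\end{itemize}}

No positivity or large $x$ condition is placed on the competing model. In
particular, data on any small rectangle of the $(x,Q^2)$ plane fix the coupling,
and fix the partons from the lower edge of the rectangle up to $x=1$. Partons
below that edge do not contribute, so this range cannot be enlarged.

The idea of the proof is as follows. Agreement extends analytically to
$Q^2\to\infty$. There the rate at which a bin empties measures its distance, in
$\ln x$, from the largest $x$ at which partons are present. Quarks and gluons
radiate at different rates, which separates them. A change of the coupling looks,
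in the bin at $x_i$, like a change of the quarks which ends at $x=x_i^{1-\xi}$,
where $\xi=e^{-3\kappa/8}$ ($\xi\simeq0.21$ for $n_f=4$). This end point depends
on the bin, so no single change of the partons serves for all the bins.

\medskip
We begin with the continuation in $Q^2$. Throughout, $K$ and $p$ denote
constants that may change from line to line. By (\ref{split}), the Euclidean norm
of the moments obeys
$\partial\|f\|/\partial\ln Q^2\le a(K-A_q\ln|N|)\|f\|$. Hence
\begin{equation}
\|f(N,Q^2)\|\le K(Q)\,|N|^{-\epsilon(Q)}\|f(N,Q_0^2)\|,\qquad
\epsilon(Q)=\int_{Q_0^2}^{Q^2}aA_q\,\frac{dq^2}{q^2}>0 ,
\label{smooth}
\end{equation}
and (\ref{bin}) converges absolutely for $Q>Q_0$. The kernel in (\ref{dglap}) is
$O(\ln|N|)$. By Gronwall's inequality, a small complex step of length $s$ in
$\ln Q^2$ therefore costs at most a factor $|N|^{Ks}$. The convergence is thus
uniform in a complex neighbourhood of each $Q^2>Q_0^2$, and $F_i$ is analytic.
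It follows that two models which agree in a bin have the same prediction there
for {\it all} $Q^2>Q_0^2$.\footnote{This is a property of the formulae. We do
not assume that the theory with fixed $n_f$ describes nature outside the
measured range.}

The same inequality shows that evolution between two fixed scales, in either
direction, is bounded by a power of $|N|$. Also $\epsilon(Q)\to\infty$, so for
large $Q$ the contour in (\ref{bin}) can be moved freely to the right. Below, a
``half-plane'' means $\re N\ge{\rm const}$, with the constant as large as needed.

\medskip
Next we resolve a solution into modes. The leading-order anomalous dimensions
are
\begin{align*}
\gamma_{qq}&=\tfrac43\Big[\tfrac32+\tfrac1{N(N+1)}-2S_1\Big],&
\gamma_{qg}&=n_f\tfrac{N^2+N+2}{N(N+1)(N+2)},\\
\gamma_{gg}&=6\Big[\tfrac1{N(N-1)}+\tfrac1{(N+1)(N+2)}-S_1\Big]+\kappa,&
\gamma_{gq}&=\tfrac43\,\tfrac{N^2+N+2}{(N-1)N(N+1)},
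\end{align*}
where the harmonic sum is $S_1=\ln N+\gamma_E+O(1/N)$. Thus
$\gamma_{qq}-\gamma_{gg}=\frac{10}3\ln N+O(1)$ and
$\gamma_{qg}\gamma_{gq}\sim4n_f/(3N^2)$. The eigenvalues of $\gamma^{(0)}$ are
therefore analytic in a half-plane, real on the real axis, and satisfy
\begin{equation}
\gamma_1=\gamma_{qq},\qquad
\gamma_2-\gamma_{qq}=\gamma_{gg}-\gamma_3\sim\frac{2n_f}{5N^2\ln N}.
\label{eig}
\end{equation}
We call $j=1,2$ the quark modes and $j=3$ the gluon mode. Their eigenvectors,
\[
(1,0,0),\qquad \Big(0,1,\frac{\gamma_{gq}}{\gamma_2-\gamma_{gg}}\Big),\qquad
\Big(0,\frac{\gamma_{qg}}{\gamma_3-\gamma_{qq}},1\Big),
\]
form the columns of a matrix $V=1+O(1/N)$. Their leading-order weights in $F_2^p$
are
\begin{equation}
\chi_1=1,\qquad\chi_2=\bar e^2,\qquad
\chi_3\sim-\frac{3n_f\bar e^2}{10N\ln N}.
\label{chi}
\end{equation}

We use the evolution variable $t$ defined by $a=a_*e^{-\kappa t}$, where $a_*$
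is a small constant, the same for all models. Then $dt/d\ln Q^2=aB(a)$. As
functions of $t$, the partons of all models solve the {\it same} linear
equation. The value of the coupling enters only through the relation between $t$
and $Q^2$.

\lead{Lemma 1.} {\it Each solution has amplitudes $h=(h_1,h_2,h_3)$, depending
linearly on it, such that for $t\ge0$ and $n=0,1,2$
\begin{equation}
\partial_t^n(c\cdot f)=\sum_{j=1}^3h_j(N)\,e^{t\gamma_j}
\Big[\gamma_j^n\chi_j+O\big(a|N|^p\big)\Big].
\label{modes}
\end{equation}
The brackets are analytic in $N$, and the estimate is uniform in a half-plane.
Moreover $h=X(N)f(N,Q_0^2)$, where $X$ is block diagonal, and $X$ and $X^{-1}$
are analytic and bounded by a power of $|N|$.}

\medskip\noindent{\it Proof.} We use Levinson's method \cite{lev}, keeping track
of $N$.\footnote{The usual expansion of the evolution operator in powers of $a$
is unsuitable here. It has poles wherever $(\gamma_2-\gamma_3)/\kappa$ is a
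positive integer, and these occur in every half-plane.}
By (\ref{split}), the vector $z=V^{-1}f$ obeys
\begin{equation}
\dot z=\big[\diag(\dot m_1,\dot m_2,\dot m_3)+aR\big]z,\qquad
m_j=t\gamma_j+\theta_j(t)\ln N .
\label{z}
\end{equation}
Here $\theta_1=\theta_2=\int_t^\infty[A_q(a)/B(a)-A_q(0)]\,dt'$, and $\theta_3$
is the same integral with $A_g$. Each $\theta_j$ is $O(a)$. The block diagonal
matrix $R(t,N)$ is bounded, by $K_0$ say in the maximum row-sum norm,
independently of $a_*$. Choose $a_*$ so that $K_0a_*/\kappa\le1/4$. Since
$A_g>A_q$, we have $\re(\dot m_2-\dot m_3)\ge2\kappa$ in a half-plane.

For each $j$ we obtain a solution $z=e^{m_j}w^{(j)}$ from
\[
w_k^{(j)}(t)=\delta_{kj}+\int_{t_{kj}}^t
e^{(m_k-m_j)(t)-(m_k-m_j)(s)}\,a(s)\,\big(Rw^{(j)}\big)_k(s)\,ds ,
\]
where $k$ runs over the block containing $j$. We take $t_{32}=0$, and all other
$t_{kj}=\infty$. When $t_{kj}=\infty$ the exponential has modulus at most 1, and
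$\int_t^\infty a\,ds=a(t)/\kappa$. In the remaining case we use
$\int_0^te^{-2\kappa(t-s)}a(s)\,ds\le a(t)/\kappa$. The integral operator
therefore has norm at most $1/4$ on bounded functions. Iteration gives a
solution, analytic in $N$, with
\[
\big|w_k^{(j)}-\delta_{kj}\big|\le\frac{4K_0a}{3\kappa}\le\frac13 .
\]
The singlet block of the matrix $(w_k^{(j)})$ has determinant of modulus at
least $1/3$, so the whole matrix has a bounded inverse. We may thus write
$f=\sum_jh_je^{m_j}Vw^{(j)}$. Setting $t=0$ and evolving to $Q_0^2$ gives the
statement about $X$. Finally, $N^{\theta_j}=1+O(a|N|^p)$, and the evolution
equation gives
$\partial_t^n(c\cdot f)=[(1,\bar e^2,0)(\gamma^{(0)})^n+O(a|N|^p)]\cdot f$.
This proves (\ref{modes}). \qed

We now relate the large $t$ behaviour of a mode to the support of its amplitude.
Let $\cA$ be the class of functions analytic in a half-plane and satisfying
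\begin{equation}
|G(N)|\le K|N|^pe^{r\re N}
\label{class}
\end{equation}
for some real $r$. The {\it type} of $G$ is
$\tau(G)=\limsup N^{-1}\ln|G(N)|$ as $N\to+\infty$ along the real axis. We need
two classical facts.
\begin{itemize}
\item[(F1)] If $G\in\cA$, then (\ref{class}) holds with $r=\tau(G)$, and
$\tau(G)=-\infty$ only if $G=0$. This is the Phragm\'en--Lindel\"of theorem
\cite{boas}, applied to $N^{-p}G$.
\item[(F2)] Let $G=\int e^{-Ny}u(y)\,dy$ converge absolutely in a half-plane,
where the function or measure $u$ has support bounded below. Then
$\tau(G)=-\inf\operatorname{supp}u$.
\end{itemize}
One inequality in (F2) is immediate. The other follows from (F1) on moving the
inversion contour for $G/N^2$ to the right. In particular, a parton distribution
vanishes for $x>e^{-y}$ exactly when its moments have type at most $-y$.

The bin weights satisfy $|W_i|\le Ke^{y_i\re N}$. For real $N\to\infty$ the
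normalized measure $x^{1-N}d\mu_i/W_i$ concentrates at $x_i$, so that
\begin{equation}
W_i'/W_i\to y_i,\qquad\tau(W_iG)=y_i+\tau(G).
\label{W}
\end{equation}

A change of variable turns each mode into a fractional integral. Put
$A_1=A_2=8/3$, $A_3=6$, $b_1=b_2=2-8\gamma_E/3$ and $b_3=\kappa-6\gamma_E$, and
define $\phi_j$ by
\begin{equation}
\gamma_j(N)=b_j-A_j\ln\phi_j(N).
\end{equation}
Then $\phi_j=N+O(1)$, and Cauchy's estimate gives $\phi_j'\to1$ as
$\re N\to\infty$. By the contraction principle, $M=\phi_j(N)$ has an analytic
inverse $N_j(M)=M+O(1)$ in a half-plane. It is real for real $M$, so the
substitution preserves $\cA$ and the type. From (\ref{eig}), for real
$M\to\infty$,
\begin{equation}
N_2(M)-N_1(M)\sim\frac{3n_f}{20M\ln M}.
\label{gap}
\end{equation}
This small difference will separate the two quark modes.

For a function $\Phi(t)$ we define the {\it rates}
\begin{equation}
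\rho_j(\Phi)=\limsup_{t\to\infty}
\big|\Gamma(A_jt)\,e^{-b_jt}\,\Phi(t)\big|^{1/(A_jt)} ,
\end{equation}
so that $\rho_1=\rho_2$. The rate of a sum of two terms is at most the larger of
their rates, and equals it when they differ. A power of the coupling lowers the
rate by a fixed factor:
\begin{equation}
\rho_j(a\Phi)=\xi_j\,\rho_j(\Phi),\qquad\xi_j=e^{-\kappa/A_j}<1 .
\label{xi}
\end{equation}
Since $A_3>A_1$, a function with finite $\rho_3$ has $\rho_1=0$. Since $\ln Q^2$
grows like $e^{\kappa t}$, a power correction has $\rho_1=\rho_3=0$. We write
$r^+=\max(r,0)$.

\lead{Lemma 2.} {\it Let $G(M,t)$ be analytic in $M$ and obey (\ref{class})
uniformly in $t$, and for large $t$ put
\[
\Phi(t)=\frac{e^{b_jt}}{2\pi i}\int G(M,t)\,M^{-A_jt}\,dM .
\]
Then $\rho_j(\Phi)\le r^+$, and if $r\le0$ then $\Phi=0$ for large $t$. If $G$
does not depend on $t$, then $\rho_j(\Phi)=\tau(G)^+$.}

\medskip\noindent{\it Proof.} Let $\nu=A_jt\ge p+2$. If $r\le0$, move the contour
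to $\re M\to\infty$. If $r>0$, place it at $\re M=\nu/r$. The integral is then at
most $Ke^\nu(\nu/r)^{p+1-\nu}$, and Stirling's formula gives $\rho_j\le r$.

The last statement is a form of the theorem on bounded moments \cite{mik}. Fix
an integer $l\ge p+2$. Then $M^{-l}G$ is the Laplace transform of a continuous
function $u$, whose support begins at $-\tau(G)$ by (F2). Inserting
$\Gamma(\nu-l)M^{l-\nu}=\int_0^\infty s^{\nu-l-1}e^{-Ms}ds$, we find
\begin{equation}
\Gamma(\nu-l)\,e^{-b_jt}\,\Phi(t)=\int_0^\infty s^{\nu-l-1}u(-s)\,ds .
\label{frac}
\end{equation}
This vanishes if $\tau(G)\le0$. Otherwise put $s=e^{-v}$. The right side becomes
the Laplace transform of $u(-e^{-v})$, whose support begins at $v=-\ln\tau(G)$.
By (F2) its type in $\nu$ is $\ln\tau(G)$. The ratio
$\Gamma(\nu)/\Gamma(\nu-l)$ is a polynomial and does not affect the rate. \qed

We apply this to (\ref{bin}), substituting $N=N_j(M)$ in the $j$th term of
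(\ref{modes}). For large $t$ the integrands decay, and the contours can be
straightened. The leading parts of the two quark modes combine into the single
function
\begin{equation}
L_i(M)=W_i(N_1)\,k_1+W_i(N_2)\,k_2,\qquad k_j=\chi_j\,h_j(N_j)\,N_j'(M).
\label{L}
\end{equation}
Define the {\it edge} of the solution by
$\sigma=-\max\{\tau(h_1),\tau(h_2)\}\ge0$. By (\ref{W}),
$\tau(L_i)\le y_i-\sigma$. The inequality can be strict, because the two terms
may cancel. We call the bin {\it regular} for the solution if equality holds.

\lead{Lemma 3.} {\it For any solution and $n=0,1,2$,
\begin{equation}
\rho_1(\partial_t^nF_i)\le(y_i-\sigma)^+ ,
\label{rate}
\end{equation}
with equality if the bin is regular. Of any two bins, at least one is regular.
For a quark dominated input, $\sigma=0$ and every bin is regular.}

\medskip\noindent{\it Proof.} The leading quark terms have the form of Lemma~2
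with $G=(b_1-A_1\ln M)^nL_i$, so their rate is $\tau(L_i)^+$. By (F1), Lemma~2
and (\ref{xi}), the quark remainders have rate at most $\xi_1(y_i-\sigma)^+$.
The gluon mode has finite $\rho_3$, and hence $\rho_1=0$. This proves
(\ref{rate}) and the case of equality.

For two bins $i$ and $l$, regard (\ref{L}) as a linear system for $k_1$ and
$k_2$ at real $M\to\infty$. By (\ref{W}),
$W_i(N_2)/W_i(N_1)=1+(y_i+o(1))(N_2-N_1)$. The determinant is therefore
\[
W_i(N_1)\,W_l(N_1)\,(N_2-N_1)\,\big(y_l-y_i+o(1)\big).
\]
By (\ref{gap}) its modulus is $e^{(y_i+y_l)M+o(M)}$. Cramer's rule gives
$-\sigma\le\max\{\tau(L_i)-y_i,\ \tau(L_l)-y_l\}$, so one of the two bins is
regular.

For the last statement let $N\to\infty$ be real, and let $t_0$ correspond to
$Q_0^2$. For $j=1,2$ write the block of $z$ containing $j$ as $e^{m_j}w$, so that
$w_j(\infty)=h_j$. Since $\dot m_3<\dot m_2$ and $\int a\,dt<\infty$, equation
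(\ref{z}) gives $\|w(t)\|\le K\|w(t_0)\|$. By (\ref{split}), the off-diagonal
entries of $R$ tend to zero, while $R_{11}$ and $R_{22}$ tend to a common limit
$R_q(t)$, uniformly in $t$. Thus $\dot w_j=aR_qw_j+a\,o(\|w(t_0)\|)$. We
integrate this, and use $V\to1$ and $m_1(t_0)-m_2(t_0)\to0$, to obtain
\[
(h_1,h_2)=Z\,\big[(T,\Sigma)+o(\|f\|)\big],\qquad
\ln Z=-m_1(t_0)+\int_{t_0}^\infty aR_q\,dt=O(\ln N),
\]
where the moments are those of the input.

For a quark dominated input the region $x\le x_c$ contributes only
$o(\Sigma(N))$ to the moments. Hence $\tau(\Sigma)=0$,
$\|f\|+|d\Sigma/dN|\le K\Sigma$, and
$T+\bar e^2\Sigma\ge(\frac19-o(1))\Sigma$. Replacing $N_2$ by $N_1$ in $W_i$,
$Z$ or $\Sigma$ costs only a factor $1+o(1)$. Therefore
\[
L_i=W_i\,Z\,\big[T+\bar e^2\Sigma+o(\Sigma)\big]\Big|_{N=N_1},
\]
which has type $y_i$. So $\sigma=0$ and the bin is regular. \qed

\noindent{\it Proof of the Theorem.} We mark the second model by a tilde. The
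difference at equal $t$, $\Delta f=\tilde f(t)-f(t)$, is itself a solution. Let
$\Delta h_j$ be its amplitudes, $\sigma_\Delta$ its edge and $\Delta F_i$ its bin
integrals.

(a) With equal couplings, equal $t$ means equal $Q^2$. So
$\Delta F_i=H_i-\tilde H_i$, and both rates of $\Delta F_i$ vanish. One of the
bins $m-1$ and $m$ is regular for $\Delta f$, and Lemma~3 gives
$\sigma_\Delta\ge y_{m-1}$. By (F1), the products $W_{m-1}\Delta h_1$ and
$W_{m-1}\Delta h_2$ then obey (\ref{class}) with $r=0$. By Lemma~2 the quark
modes, {\it including their remainders}, contribute exactly zero to
$\Delta F_{m-1}$ at large $t$.

Only the gluon mode is left. By (\ref{chi}), the factor $\chi_3$ does not change
the type. The leading term thus has $\rho_3=(y_{m-1}+\tau(\Delta h_3))^+$, and
the remainder has at most $\xi_3$ times this rate. Since the total rate is zero,
$\tau(\Delta h_3)\le-y_{m-1}$.

All three amplitudes now have type at most $-y_{m-1}$. By Lemma~1 the same is
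true of $\Delta f$ at every scale, and (F2) shows that $\Delta f=0$ for
$x>x_{m-1}$. For $i<m$, Lemma~2 gives $\Delta F_i=0$ at large $t$, so
$H_i=\tilde H_i$ by analyticity.

(b) Let the first model be the one that satisfies the hypothesis. It has three
regular bins with $y_i>\sigma$. In the quark dominated case this is Lemma~3. In
the other case at most one bin is irregular, and $\tau(h_1)=\tau(T)>-y_1$.

Suppose that the couplings differ. At a given $Q^2$ let the evolution variable
be $t$ in the second model and $t+\delta$ in the first. Since
$d\ln Q^2=dt/(aB)$, the integral $\int_t^{t+\delta}ds/(aB)$ is a constant
$\ell\ne0$. Hence $\delta=\ell\,a(t)\,(1+o(1))$. Agreement means
\begin{equation}
\tilde F_i(t)=F_i(t+\delta)+H_i-\tilde H_i ,
\label{agree}
\end{equation}
and Taylor's theorem gives
\[
\Delta F_i(t)=\delta\,\partial_tF_i(t)
+\tfrac12\delta^2\,\partial_t^2F_i(\bar t\,)+H_i-\tilde H_i ,
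\]
with $\bar t$ between $t$ and $t+\delta$. In each of our three bins the first
term has rate exactly $\xi_1(y_i-\sigma)>0$, by Lemma~3 and (\ref{xi}). The
second has rate at most $\xi_1^2(y_i-\sigma)$, because
$\Gamma(A_1t)/\Gamma(A_1\bar t\,)\to1$. Thus
$\rho_1(\Delta F_i)=\xi_1(y_i-\sigma)$.

At least two of these three bins are also regular for $\Delta f$. For each of
them Lemma~3 gives
\begin{equation}
y_i-\sigma_\Delta=\xi_1\,(y_i-\sigma).
\label{contra}
\end{equation}
As $\xi_1\ne1$, this cannot hold for two different values of $y_i$. The
couplings are therefore equal. \qed

We turn to the consequences of the Theorem. Real data are finite in number and
have errors, so we need to know that uniqueness is approached as they improve.
Take flat bins, and in each a sequence of distinct scales
$Q^2_{i1},Q^2_{i2},\dots$ in a compact interval above $Q_0^2$. Admit all models
with $a(Q_0^2)$ in a compact subinterval of $(0,a_{\max}]$ and with
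\begin{equation}
\int_0^1x\,(|U|+|D|+|g|)\,dx\le K_1,\qquad
H_i=\frac{d_i}{Q^2},\qquad|d_i|\le K_2 .
\label{prior}
\end{equation}
For positive partons the first bound follows from the momentum sum rule. No
smoothness is imposed. Suppose that the true model is among these and satisfies
the hypothesis of part (b).

\lead{Corollary.} {\it Let $\eta>0$, and let $\varphi$ be continuous with compact
support in $(x_{m-1},1]$. There are $n$ and $\varepsilon>0$ with the following
property. Every admitted model that reproduces the true predictions to within
$\varepsilon$ at the first $n$ scales in each bin gives $\alpha_s(Q_0^2)$ and
$\int\varphi(x)f(x,Q_0^2)\,dx$ to within $\eta$.}

\medskip\noindent{\it Proof.} Otherwise there is, for each $n$, a model that fits
to within $1/n$ and violates the conclusion. By (\ref{prior}), along a
subsequence the couplings and the $d_i$ converge, and the measures $xf\,dx$
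converge weakly on $[0,1]$. On a contour with $\re N>2$ the moments then
converge pointwise and boundedly; any limiting mass at $x=0$ drops out. We have
$W_i=O(1/|N|)$, and (\ref{smooth}) is uniform in the coupling. Dominated
convergence therefore applies to (\ref{bin}). The limiting model agrees with the
true one in every bin, but differs from it by at least $\eta$ in one of the
stated quantities. This contradicts the Theorem. \qed

The Theorem also applies directly to the photon-exchange reduced cross section
at fixed values of $x$ and a single beam energy. This quantity is
$F_2-Y^2F_L/[1+(1-Y)^2]$, with $Y=Q^2/(xs)$. It equals $F_2-F_L$ plus an analytic
term that is $O(F_L/Q^2)$. The estimate (\ref{rate}) holds for $F_L$ too, so this
term is an allowed power correction. The combination $F_2-F_L$ has the same
leading-order coefficient as $F_2$, and the proof uses no other coefficient
explicitly.

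The remaining flavour combinations do not enter $F_2^p$. Suppose that we add
other structure functions whose parton-model weights, together with $T$, span
the non-singlet distributions. Let each be known in {\it one} bin, with lower
edge at least $x_{m-1}$, and let $\bar x$ be the largest of these edges. Then
every flavour is determined for $x>\bar x$. Indeed, the differences of $T$,
$\Sigma$ and $g$ do not contribute to the new bins. Every non-singlet mode has
the leading anomalous dimension $\gamma_1$, and Lemma~1 applies to it as to $T$.
Let $-\sigma$ be the largest type among the amplitudes of the non-singlet
differences, and suppose that $\sigma<\ln(1/\bar x)$. By the spanning property,
one of the measured combinations has type $-\sigma$. Its bin then has
$\rho_1=y_i-\sigma>0$, contrary to agreement.

\medskip
Finally we ask how far the number of bins can be reduced. At leading order the
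answer is exactly two, for inputs of the usual form. At this order the remainders
in (\ref{modes}) vanish, and we may place $t=0$ at $Q_0^2$ for one of the models.

A single point $x_1$ is not enough, even if $\alpha_s$ is known. Let $h_2$ be the
moments of a smooth non-zero function with compact support in $(x_1,1)$. Put
$h_3=0$, and define $h_1$ by requiring $L_1\equiv0$ in (\ref{L}). The ratio
$W_1(N_2)/W_1(N_1)=e^{y_1(N_2-N_1)}$ is bounded. So the components of $Vh$ have
negative type and fall faster than any power on vertical lines. They are thus the
moments of smooth functions that vanish near $x=1$. The gluon component has the
type of $h_2$, and so is non-zero above $x_1$. Yet this solution gives
$F_2(x_1,Q^2)=0$ for all $Q^2$. We may cut it off smoothly below $x_1$, and
adjust it there to carry no momentum. A small multiple can then be added to any
continuous, strictly positive partons without spoiling positivity or the
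momentum sum rule.

Two bins are enough, even if $\alpha_s$ is unknown, provided that
$\tau(h_3)>-y_1$ in one model. Up to a factor tending to 1, the amplitude $h_3$
is $g-\gamma_{gq}\Sigma/(\gamma_2-\gamma_{gg})$. If the input $g$ and $\Sigma$
behave as powers of $1-x$, the two terms cannot cancel at large $N$, since only
the second contains $1/\ln N$. The proviso then holds with $\tau(h_3)=0$.

To prove sufficiency, split $F_i=F_i^q+F_i^g$ into its quark and gluon modes. The
shift is now $\delta=\kappa^{-1}\ln(1+\kappa\ell a)$, which is analytic and
bounded in a half-plane of $t$. By (\ref{frac}) and Stirling's formula,
\[
\Gamma(A_1t)\,e^{-b_1t}\big[\tilde F_i^q(t)-F_i^q(t+\delta)\big]
\]
belongs to $\cA$ as a function of $t$. By (\ref{agree}) the bracket is a sum of
gluon-mode terms and power corrections, so the type is $-\infty$. By (F1) the
bracket vanishes, and (\ref{agree}) holds for the gluon modes alone. A single
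mode admits no cancellation. If $\ell\ne0$, the argument leading to
(\ref{contra}) therefore gives
$y_i+\tau(\Delta h_3)=\xi_3\,(y_i+\tau(h_3))$ in both bins, which is impossible.
We do not know whether two bins determine $\alpha_s$ beyond leading order.

\medskip
In conclusion, the correlation between $\alpha_s$ and the gluon that is seen in
global analyses is not an exact degeneracy, and it does not become one when the
parametrization is removed and higher twist is left free. Three bins of $F_2^p$
determine the coupling, and they determine the gluon and the two quark sums at
all $x$ above the middle bin, including values of $x$ where nothing is measured.
The result takes the fixed-order massless formulae, with power corrections, as
exact over the measured range. It gives no rate for the convergence in the
Corollary. Since the proof continues analytically in $Q^2$, we expect that rate to
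be slow. Precision will therefore still come from a wide kinematic range and from
processes such as jet production, but uniqueness does not depend on them.

\end{document}
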